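\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\J}{\mathcal{J}}

\title[Idempotent words by induction on Peirce corners]{Idempotent words in simple Jordan algebras by induction on Peirce corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gogi\'c and Toma\v{s}evi\'c determined the left-nested products of idempotents in a finite-dimensional simple Jordan algebra over an algebraically closed field $\FF$ of characteristic not $2$. These are $0$, $1$ and all nonscalar elements, apart from the nonzero square-zero elements of $H_2(\FF)$. Their proof goes through the classification one family at a time. We prove the whole theorem, including its assertions on word length, by one short induction that starts from spin factors and uses only Peirce decompositions. It needs no matrix normal forms and no separate treatment of the Albert algebra.
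\end{abstract}

\maketitle

\section{Introduction}

By a theorem of J.~A.~Erdos~\cite{Erdos}, a singular square matrix over a field factors into idempotents, and Ballantine~\cite{Ballantine} found the least number of factors. Gogi\'c and Toma\v{s}evi\'c~\cite{GT} recently took up the corresponding question for Jordan algebras, and we adopt their terminology. An \emph{idempotent word} of length $m\ge1$ in a unital Jordan algebra $\J$ is a product
\[
(\cdots((e_1\circ e_2)\circ e_3)\circ\cdots)\circ e_m
\]
of idempotents $e_i\in\J$. The values of such words form the set $\PP(\J)$. The \emph{length} $\ell(x)$ is the least length of a word with value $x$, with $\ell(x)=\infty$ if there is none, and the \emph{width} $w(\J)$ is the supremum of $\ell$ on $\PP(\J)$. Let $H_2(\FF)$ be the algebra of symmetric $2\times2$ matrices with product $A\circ B=\frac12(AB+BA)$. Our purpose is to give a simpler proof of the following result, which is \cite[Theorem~1.1]{GT}.

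\begin{theorem}[Gogi\'c--Toma\v{s}evi\'c]\label{thm:main}
Suppose that $\J$ is a simple Jordan algebra of finite dimension over an algebraically closed field $\FF$ of characteristic not $2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Unless $\J\cong H_2(\FF)$, we have $\PP(\J)=(\J\setminus\FF1)\cup\{0,1\}$.
\item The set $\PP(H_2(\FF))$ consists of $0$, $I_2$ and the nonscalar $A\in H_2(\FF)$ with $A^2\ne0$. The width of $H_2(\FF)$ is $4$, and its elements of length four are exactly the matrices $-\frac18I_2+N$ with $N\in H_2(\FF)$, $N\ne0$ and $N^2=0$.
\end{enumerate}
\end{theorem}

The proof in \cite{GT}, the only earlier one we know of, first treats spin factors and then gives an argument for each of the four other nonscalar families. Full matrix algebras are handled by rational canonical form and explicit factorizations of cyclic matrices. Symmetric matrices need an induction in which a rank-one perturbation produces an anisotropic eigenvector, with a further construction in order three. The symplectic and Albert algebras are reduced to full matrix algebras by a normal form of Waterhouse and an embedding theorem of Jacobson, respectively.

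We replace these four arguments by one. The main observation is that an element need not be brought to block diagonal form before induction is applied. If each factor of a word in a Peirce corner $\J_1(c)$ is enlarged by $1-c$, the resulting multiplications act \emph{invertibly} on the off-diagonal space $\J_{1/2}(c)$ (Lemma~\ref{lem:lifting}). In block notation, with a $1\times1$ upper left block, this reduces
\[
\begin{bmatrix}0&*\\ *&a\end{bmatrix}
\qquad\text{to}\qquad
\begin{bmatrix}0&*\\ *&1\end{bmatrix}
\]
as soon as $a$ is the value of a word. The zero entry is produced by two changes of frame in $2\times2$ blocks. The elements on the right are easy to factor, because their off-diagonal part satisfies an equation $z^3=\kappa z$.

Several ingredients are adapted from \cite{GT}, and we prove them all again. Lemma~\ref{lem:scalars} is their Lemma~2.2, and Section~\ref{sec:spin} condenses their computation for spin factors. Enlarged factors appear, for block diagonal matrices, in their Lemma~2.4. For symmetric matrices, a zero diagonal entry and the identity \eqref{eq:last} appear in their Lemma~5.1 and Proposition~5.2. Our Lemma~\ref{lem:diagonal} is a Jordan analogue of a small part of Fillmore's theorem~\cite{Fillmore} on the diagonals in a similarity class. The separate results of \cite{GT} on more general fields and on the widths of larger algebras, such as their Theorem~1.2, are neither used nor reproved here.

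Section~\ref{sec:prelim} lists the standard facts we need and proves the lifting lemma. Section~\ref{sec:spin} deals with spin factors. Section~\ref{sec:remaining} contains the induction and the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $\FF$ is algebraically closed, $\operatorname{char}\FF\ne2$, and $\J$ is a finite-dimensional simple Jordan algebra over $\FF$. Its product is commutative and satisfies $x^2\circ(x\circ y)=x\circ(x^2\circ y)$. Such an algebra is power-associative and has a unit $1$; see \cite{Jacobson1968,Taste}. The elements of $\FF1$ are called \emph{scalar}, and the idempotents other than $0$ and $1$ are called \emph{nontrivial}. We put $L_x(y):=x\circ y$.

\subsection{Corners and frames}

We recall the Peirce decomposition; see \cite[Part~II, Chapters~8 and~13]{Taste}. For an idempotent $c$,
\[
\J=\J_1(c)\oplus\J_{1/2}(c)\oplus\J_0(c),
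\]
where $\J_\lambda(c)=\J_{1-\lambda}(1-c)$ is the $\lambda$-eigenspace of $L_c$. The spaces $\J_1(c)$ and $\J_0(c)$ are subalgebras that annihilate each other, and their sum contains $\J_{1/2}(c)\circ\J_{1/2}(c)$. We call $\J_1(c)$ a \emph{corner} and write $x_c$ for the component of $x$ in it.

More generally, let $c_1,\dots,c_r$ be idempotents with sum $1$ that are \emph{orthogonal}, meaning $c_i\circ c_j=0$ for $i\ne j$. Then there is a decomposition
\begin{equation}\label{eq:peirce}
\J=\bigoplus_{i\le j}\J_{ij},
\qquad\text{where $L_{c_k}$ acts on $\J_{ij}$ as the scalar }\tfrac12(\delta_{ik}+\delta_{jk}).
\end{equation}
For an idempotent $e\in\J_1(c)$, this applies to $(e,\,c-e,\,1-c)$ and gives
\begin{equation}\label{eq:nested}
\J_1(e)\subseteq\J_1(c),\qquad (x_c)_e=x_e\quad(x\in\J).
\end{equation}

We use two further facts from the general theory.
\begin{enumerate}[label=\textup{(S\arabic*)}]
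\item\label{S1} Every nonzero corner of a simple Jordan algebra is simple \cite{McCrimmon1978}.
\item\label{S2} If $\J$ has no nontrivial idempotent, then $\J=\FF1$. This is the degree-one case of the structure theory, due to Albert and Jacobson; see \cite{Jacobson1956} and \cite[Part~I, \S\,2.13]{Taste}.
\end{enumerate}

A \emph{frame} is a sequence $(p_1,\dots,p_r)$ of nonzero orthogonal idempotents with sum $1$ and $\J_1(p_i)=\FF p_i$ for all $i$. By \ref{S1} and \ref{S2}, a decomposition of $1$ into as many nonzero orthogonal idempotents as possible is a frame. The \emph{diagonal} of $x$ in a frame is the sequence $(\xi_1,\dots,\xi_r)$ defined by $x_{p_i}=\xi_ip_i$, and $\xi_1+\dots+\xi_r$ is its \emph{diagonal sum}.

\begin{lemma}\label{lem:cubic}
Let $p$ belong to a frame, let $z\in\J_{1/2}(p)$, and define $\kappa\in\FF$ by $z^2\in\kappa p+\J_0(p)$. Then $z^3=\kappa z$.
\end{lemma}

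\begin{proof}
We have $\frac12z^3=z^2\circ(z\circ p)=z\circ(z^2\circ p)=z\circ\kappa p=\frac12\kappa z$.
\end{proof}

By a \emph{spin factor} we mean an algebra $\FF1\oplus V$ with unit $1$ and $u\circ v=b(u,v)1$ for $u,v\in V$, where $2\le\dim V<\infty$ and $b$ is a nondegenerate symmetric bilinear form.

\begin{lemma}\label{lem:two}
If $\J$ has a frame $(p_1,p_2)$, then $\J$ is a spin factor.
\end{lemma}

\begin{proof}
For $0\ne z\in\J_{12}$ write $z^2=\kappa_1p_1+\kappa_2p_2$. Lemma~\ref{lem:cubic} gives $\kappa_1z=z^3=\kappa_2z$, so $z^2$ is scalar. Also $(p_1-p_2)^2=1$ and $(p_1-p_2)\circ z=0$. Hence every element of $V:=\FF(p_1-p_2)\oplus\J_{12}$ has scalar square, and polarization gives $u\circ v=b(u,v)1$ for a symmetric bilinear form $b$ on $V$. The radical of $b$ is a proper ideal of $\J=\FF1\oplus V$, so it is zero. Finally $\J_{12}\ne0$, since $\FF p_1$ is not an ideal.
\end{proof}

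\subsection{Elementary properties of idempotent words}

By definition, $\PP(\J)$ is stable under $L_e$ for every idempotent $e$.

\begin{lemma}\label{lem:scalars}
The scalar elements of $\PP(\J)$ are $0$ and $1$.
\end{lemma}

\begin{proof}
Both are idempotents. If $\lambda1\in\PP(\J)$ and $\lambda\ne1$, a shortest word for $\lambda1$ ends in some $e\ne1$. Then $\lambda1$ lies in the image of $L_e$, so its component $\lambda(1-e)$ in $\J_0(e)$ vanishes, and $\lambda=0$.
\end{proof}

\begin{lemma}[Lifting from a corner]\label{lem:lifting}
Let $c\ne0$ be an idempotent and let $a\in\PP(\J_1(c))$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $a+(1-c)\in\PP(\J)$.
\item If $c+\J_{1/2}(c)\subseteq\PP(\J)$, then $a+\J_{1/2}(c)\subseteq\PP(\J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an idempotent $e\in\J_1(c)$, consider the idempotent $\hat e:=e+(1-c)$. The operator $L_{\hat e}$ agrees with $L_e$ on $\J_1(c)$ and fixes $1-c$. In the decomposition \eqref{eq:peirce} for $(e,\,c-e,\,1-c)$ we have $\J_{1/2}(c)=\J_{13}\oplus\J_{23}$, and $L_{\hat e}$ acts on these summands as $1$ and $\frac12$. Thus $L_{\hat e}$ maps $\J_{1/2}(c)$ onto itself.

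Let $e_1,\dots,e_m\in\J_1(c)$ be the factors of a word for $a$, and put $W:=L_{\hat e_m}\cdots L_{\hat e_1}$. Then $W(c)=a$, so
\[
W(1)=a+(1-c),\qquad W\bigl(c+\J_{1/2}(c)\bigr)=a+\J_{1/2}(c).
\]
Since $W$ maps $\PP(\J)$ into itself, both assertions follow.
\end{proof}

\section{Spin factors}\label{sec:spin}

In this section $\J=\FF1\oplus V$ is a spin factor and $q(v):=b(v,v)$. Since
\[
(\alpha1+v)^2=(\alpha^2+q(v))1+2\alpha v,
\]
the nontrivial idempotents are the elements $p_u:=\frac12(1+u)$ with $u\in V$ and $q(u)=1$. The same formula shows that $(\alpha1+v)^2=0$ exactly when $\alpha=q(v)=0$. We call an element \emph{exceptional} if it is a nonzero square-zero element of a spin factor with $\dim V=2$. Other simple algebras have no exceptional elements.

The Peirce spaces of $p_u$ are $\FF p_u$, $u^\perp\subseteq V$ and $\FF p_{-u}$. The frames are therefore the pairs $(p_u,p_{-u})$, and in such a frame $\alpha1+v$ has diagonal
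\begin{equation}\label{eq:spin-diagonal}
\bigl(\alpha+b(v,u),\ \alpha-b(v,u)\bigr).
\end{equation}
In particular, an exceptional element has diagonal sum zero in every frame.

\begin{lemma}\label{lem:unit-vector}
Let $0\ne v\in V$ and $\gamma\in\FF$. The equations $q(u)=1$, $b(v,u)=\gamma$ have a solution $u\in V$, except when $\dim V=2$ and $\gamma=q(v)=0$, in which case they have none.
\end{lemma}

\begin{proof}
The solutions of $b(v,u)=\gamma$ form a coset $u_0+v^\perp$. If some $z\in v^\perp$ has $q(z)\ne0$, solve the quadratic equation $q(u_0+\lambda z)=1$ for $\lambda$. There is no such $z$ exactly when $v^\perp\subseteq v^{\perp\perp}=\FF v$, that is, when $\dim V=2$ and $q(v)=0$. In that case $v^\perp=\FF v$, and $q(u_0+\lambda v)=q(u_0)+2\lambda\gamma$ takes the value $1$ if $\gamma\ne0$. If $\gamma=0$, the coset is $\FF v$, where $q$ vanishes.
\end{proof}

\begin{proposition}\label{prop:spin}
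Let $x=\alpha1+v$ with $v\ne0$. If $x$ is exceptional, then $x\notin\PP(\J)$. Otherwise the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\ell(x)\le2$ if and only if $\alpha=2q(v)$.
\item If $(\alpha,q(v))\ne(-\frac18,0)$, then $\ell(x)\le3$.
\item If $(\alpha,q(v))=(-\frac18,0)$, then $\ell(x)\le4$, with equality when $\dim V=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $m\ge2$, we have $\ell(x)\le m$ if and only if $x=y\circ p_u$ for some $p_u$ and some nonscalar $y$ with $\ell(y)\le m-1$. Indeed, if $x$ is idempotent we can write $x=x\circ x$. Otherwise we split off the last factor of a shortest word; neither part is $0$ or $1$, so neither is scalar by Lemma~\ref{lem:scalars}.

Comparing components, we find that $x=y\circ p_u$ is equivalent to
\begin{equation}\label{eq:predecessor}
b(v,u)=\alpha\quad\text{and}\quad y=\beta1+s,\ \text{ where }\beta\in\FF\text{ and }s=2v-\beta u.
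\end{equation}
By Lemma~\ref{lem:unit-vector}, a suitable $u$ exists precisely when $x$ is not exceptional. This proves the first assertion. Now let $x$ be nonexceptional. The parameter $\beta$ in \eqref{eq:predecessor} is free, and for every choice of $u$,
\begin{equation}\label{eq:q}
q(s)=\beta^2-4\alpha\beta+4q(v).
\end{equation}

(a) The element $y$ is a nontrivial idempotent exactly when $\beta=\frac12$ and $q(s)=\frac14$. By \eqref{eq:q}, this can be achieved if and only if $\alpha=2q(v)$.

(b) By \eqref{eq:q}, the condition $\beta=2q(s)$ reads
\begin{equation}\label{eq:quadratic}
2\beta^2-(8\alpha+1)\beta+8q(v)=0.
\end{equation}
The hypothesis provides a root $\beta\ne0$. Then $q(s)\ne0$, so $y$ is neither scalar nor exceptional, and $\ell(y)\le2$ by (a).

(c) Choose $\beta$ with $q(s)\ne0$. Then $\ell(y)\le3$ by (b), so $\ell(x)\le4$. Suppose that $\dim V=2$ and $\ell(x)\le3$. Then some nonscalar $y$ as in \eqref{eq:predecessor} has $\ell(y)\le2$. It is not exceptional, so (a) gives \eqref{eq:quadratic}, which now says $\beta=0$. But then $y=2v$ is exceptional, a contradiction.
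\end{proof}

\section{The remaining simple algebras}\label{sec:remaining}

We first choose a frame adapted to the element that is to be factored.

\begin{lemma}\label{lem:diagonal}
Let $x\in\J$ be nonscalar, and let a frame with $r\ge3$ members be given. There is a frame with $r$ members in which $x$ has the same diagonal sum and has diagonal $(0,\xi_2,\dots,\xi_r)$ with $\xi_2\ne\xi_3$.
\end{lemma}

\begin{proof}
For a frame $(p_1,\dots,p_r)$ and $i\ne j$, call $x_{p_i+p_j}$ the $(i,j)$ \emph{block} of $x$. It lies in $\J_1(p_i+p_j)$, which is a spin factor by \ref{S1} and Lemma~\ref{lem:two}. By \eqref{eq:nested}, replacing $(p_i,p_j)$ by another frame of this corner gives a frame of $\J$, and the two new diagonal entries of $x$ are those of the block. The other entries do not change. Hence \eqref{eq:spin-diagonal} and Lemma~\ref{lem:unit-vector}, with $\gamma\ne0$, give the following rule: \emph{if a block is nonscalar in its corner, its diagonal entries can be changed to any two distinct scalars with the same sum.}

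Some block is nonscalar, since otherwise $x$ would have equal diagonal entries and no off-diagonal components. Renumber so that it is the $(1,2)$ block. Let $\sigma$ be the sum of the first two diagonal entries and $\delta$ the third entry, and choose $\lambda\notin\{\sigma/2,\ \delta,\ -\delta,\ (\sigma-\delta)/2\}$. Applied to the $(1,2)$ block, the rule turns the first three entries into $(\lambda,\sigma-\lambda,\delta)$. The $(1,3)$ block is now nonscalar because $\lambda\ne\delta$. As $\delta+\lambda\ne0$, a second application yields $(0,\sigma-\lambda,\delta+\lambda)$, and $\sigma-\lambda\ne\delta+\lambda$.
\end{proof}

\begin{proposition}\label{prop:induction}
Every element of $\J$ that is neither scalar nor exceptional belongs to $\PP(\J)$.
\end{proposition}

\begin{proof}
We use induction on $\dim\J$. By \ref{S1}, the induction hypothesis applies to $\J_1(e)$ for every nontrivial idempotent $e$. Take a frame of $\J$, with $r$ members say. For $r=1$ there is nothing to prove, and for $r=2$ we apply Lemma~\ref{lem:two} and Proposition~\ref{prop:spin}. So let $r\ge3$.

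\smallskip
\emph{Step 1: if $p$ belongs to a frame and $f:=1-p$, then $f+\J_{1/2}(f)\subseteq\PP(\J)$.}
Let $z\in\J_{1/2}(f)=\J_{1/2}(p)$. By Lemma~\ref{lem:cubic}, $z^2\in\kappa p+\J_1(f)$ and $z^3=\kappa z$ for some $\kappa\in\FF$.

Suppose that $\kappa=0$, and put $e:=f+z-z^2$. From $f\circ z=\frac12z$, $f\circ z^2=z^2$ and $z^3=z^4=0$ we get
\[
e^2=e,\qquad e\circ z^2=z^2.
\]
If $z^2=0$, then $f+z=e$ is an idempotent. Otherwise $e\ne0$, and $e\ne1$ because $e_p=0$. In the proper corner $\J_1(e)$, the element $f+z=e+z^2$ is the unit plus a nonzero square-zero element. It is therefore neither scalar nor square-zero there, and the induction hypothesis applies.

Suppose that $\kappa\ne0$. Then $c:=\kappa^{-1}z^2$ is an idempotent whose corner contains $p$ and $z$. For $u:=c-2p$ we have
\[
u^2=c,\qquad u\circ z=0,\qquad z^2=\kappa c.
\]
So the span of $c,u,z$ is a homomorphic image of the spin factor with Gram matrix $\operatorname{diag}(1,\kappa)$. The element $c-p+z=\frac12c+(\frac12u+z)$ is the image of a nonscalar element with scalar part $\frac12$, and thus lies in $\PP(\J_1(c))$ by Proposition~\ref{prop:spin}. Lemma~\ref{lem:lifting}(a) now gives $f+z=(c-p+z)+(1-c)\in\PP(\J)$.

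\smallskip
\emph{Step 2: a nonscalar $x$ with nonzero diagonal sum in some frame of $r$ members lies in $\PP(\J)$.}
Pass to a frame $(p_1,\dots,p_r)$ as in Lemma~\ref{lem:diagonal} and put $f:=1-p_1$. As the first diagonal entry is zero,
\begin{equation}\label{eq:split}
x=a+z,\qquad a\in\J_1(f),\quad z\in\J_{1/2}(f).
\end{equation}
In the frame $(p_2,\dots,p_r)$ of $\J_1(f)$, the element $a$ has diagonal $(\xi_2,\dots,\xi_r)$. It is nonscalar there because $\xi_2\ne\xi_3$, and nonexceptional because its diagonal sum is nonzero. By induction $a\in\PP(\J_1(f))$, and Step~1 and Lemma~\ref{lem:lifting}(b) give $x\in\PP(\J)$.

\smallskip
\emph{Step 3: every nonscalar $x$ lies in $\PP(\J)$.}
Use Lemma~\ref{lem:diagonal} to write $x$ as in \eqref{eq:split}. For every $\tau\in\FF$,
\begin{equation}\label{eq:last}
x=(\tau p_1+2z+a)\circ f.
\end{equation}
The first factor has diagonal $(\tau,\xi_2,\dots,\xi_r)$ with $\xi_2\ne\xi_3$, so it is nonscalar. Choose $\tau$ so that its diagonal sum is nonzero. By Step~2 it lies in $\PP(\J)$, and hence so does $x$.
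\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:scalars} and Propositions~\ref{prop:spin} and~\ref{prop:induction}, the set $\PP(\J)$ consists of $0$, $1$ and the nonscalar elements that are not exceptional. Since
\[
\begin{bmatrix}\lambda&\mu\\ \mu&-\lambda\end{bmatrix}^2=(\lambda^2+\mu^2)I_2,
\]
the algebra $H_2(\FF)$ is a spin factor, with $V$ the plane of traceless symmetric matrices. Every nondegenerate symmetric form over $\FF$ has an orthonormal basis, so up to isomorphism this is the only spin factor with $\dim V=2$. This proves (a) and the first assertion of (b).

By Proposition~\ref{prop:spin}(b) and (c), the elements $-\frac18I_2+N$ with $0\ne N\in V$ and $q(N)=0$ have length four, and all other elements of $\PP(H_2(\FF))$ have length at most three. These $N$ are exactly the nonzero square-zero elements of $H_2(\FF)$. They exist, as we see by taking $\lambda=1$ and $\mu^2=-1$ above. Hence $w(H_2(\FF))=4$.
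\end{proof}

\begin{remark}
The proofs of Lemma~\ref{lem:scalars} and Proposition~\ref{prop:spin} show that, for an idempotent $e\ne1$, the image of $L_e$ contains no nonzero scalar and no exceptional element. Thus the last factor accounts for every obstruction, and the two descriptions in Theorem~\ref{thm:main} can be combined into
\[
\PP(\J)=\{1\}\cup\bigcup_{e^2=e\ne1}\J\circ e.
\]
\end{remark}

\end{document}
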